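\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmax}{\bar{b}}
\newcommand{\dmin}{\underline{d}}
\DeclareMathOperator*{\opt}{opt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}

\title{A short proof of the link between infinite horizon control\\ and quasi-stationary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
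  Champagnat and Claisse showed that, for controlled non-linear branching processes, the behaviour of the discounted value function
  near the critical discount is given by an optimization problem over quasi-stationary distributions. We give a short and
  self-contained proof of their result, for both minimization and maximization and for all predictable controls. Since deaths occur one
  at a time, the Hamilton-Jacobi-Bellman equation can be solved downward from infinity by Picard iteration. This produces one
  continuous two-parameter family of functions, which contains the normalized value functions as well as their limit. The rest follows
  from the intermediate value theorem, Dynkin's formula and Doeblin's contraction argument.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a controlled process $X^\alpha$, a bounded running cost $f$ and the criterion
\begin{equation*}
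  J_\beta(x,\alpha)=\E_x\left[\int_0^\infty e^{\beta t}f(X^\alpha_t,\alpha_t)\,dt\right].
\end{equation*}
For ergodic dynamics, the optimal value is typically of order $1/|\beta|$ as $\beta\uparrow0$, and the coefficient is found by
optimizing over stationary distributions (see, e.g.,~\cite{Put}). If instead the process is eventually absorbed in a state where $f$
vanishes, the value can remain finite for some $\beta>0$. The relevant objects are then the quasi-stationary distribution (QSD)
$\pi^\alpha$ of a Markov control $\alpha$, its absorption rate $\lambda^\alpha$ and the corresponding eigenfunction $\eta^\alpha$.

This was made precise by Champagnat and Claisse~\cite{CC} for non-linear branching processes. Their main result states that the minimal
cost $v_\beta$ is attained by a Markov control when $\beta<\lambda^*:=\sup_\alpha\lambda^\alpha$, that
\begin{equation*}
  \lim_{\beta\uparrow\lambda^*}(\lambda^*-\beta)\,v_\beta(x)=\min_{\alpha:\ \lambda^\alpha=\lambda^*}\pi^\alpha(f^\alpha)\,\eta^\alpha(x),
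\end{equation*}
where $f^\alpha(n)=f(n,\alpha(n))$, and that one control attains this minimum for every $x$. A parallel statement holds for the maximal
reward. Their proof, the only one we know of, has four main parts. The first is a dynamic programming principle, derived from a
pseudo-Markov property on a canonical space. The second is exponential convergence to the QSD, uniformly in the control, obtained from
the criterion of~\cite{CV}. The third is a tightness argument followed by the identification of a limiting eigenfunction. The fourth is
a separate proof that the maximal reward is bounded below the critical discount.

The purpose of this article is to replace these four parts by one elementary construction. For $\beta\in\R$ and $\theta\in[0,1]$, we
solve the Hamilton-Jacobi-Bellman (HJB) equation with discount $\beta$ and cost $\theta f$, prescribing the value $1-\theta$ \emph{at
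infinity} instead of the value $0$ at the absorbing state. This problem is of Volterra type, so it has a solution $U_{\beta,\theta}$ for
all values of the parameters, and this solution depends continuously on them in the supremum norm. It then suffices to look at the zeros
of the real function $m(\beta,\theta)=\inf U_{\beta,\theta}$. A zero with $\theta=0$ gives the critical discount and a positive
eigenfunction. A zero with $\theta>0$ gives the value function $U_{\beta,\theta}/\theta$. The convergence of the normalized value
functions to the eigenfunction thus reduces to the continuity of $U$. The same construction, applied to a single control, also yields
the QSD. No result of~\cite{CC} or~\cite{CV} is used. We do not reprove the dynamic programming principle or the uniform exponential
estimates of~\cite{CC}, which have their own interest but are not needed here.

Several of our ingredients have a history. Solving a skip-free optimality equation by recursion, and then tuning a scalar parameter,
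is the method of Wijngaard and Stidham~\cite{WS} for average rewards; see also~\cite{Col}. Without control, the QSD of downward
skip-free chains were studied by Kijima~\cite{Kij} and Yamato~\cite{Yam}. Following Bertoin~\cite{Ber}, Yamato characterizes the decay
rate by the positivity of a scale function, which he estimates through a Volterra-type series. The description of optimal growth rates
by a non-linear eigenvalue problem appears in~\cite{MS,HM}; for countable state spaces, and for the characterization of optimal
controls as selectors, see~\cite{BP}. Elliptic HJB equations near their principal eigenvalue are studied in~\cite{Arm,FQS}. The
construction of a QSD by Doob's transform and the recursion~\eqref{eq:recursion} below are classical~\cite{Cav,CMS}. Finally, we keep
three ideas from~\cite{CC}: a minorization at the state $1$, the extraction of a convergent sequence of optimal controls, and the
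integration of the HJB equation against their QSD. What we add is the family $U_{\beta,\theta}$ and the reduction of the theorem to it.

Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. In Section~\ref{sec:control} we construct
$U_{\beta,\theta}$ and solve the two control problems. Section~\ref{sec:QSD} deals with the QSD, and Section~\ref{sec:proof} with the
limit at the critical discount.

\section{Controlled non-linear branching processes}
\label{sec:model}

\subsection{Definition and first properties}

We write $\N=\{1,2,\ldots\}$, $\ZZ_+=\N\cup\{0\}$, and $\|\cdot\|$ for the supremum norm. Under the action $a\in A$, a population of
size $n$ loses one individual at rate $d_n(a)$ and gains $k\geq1$ individuals at rate $b_n(a)p_{n,k}(a)$, where
$\sum_{k\geq1}p_{n,k}(a)=1$ and $b_0=d_0=0$. For bounded $u:\ZZ_+\to\R$ and $n\in\N$, we set
\begin{align*}
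  \Bc^au(n)&:=b_n(a)\sum_{k\geq1}p_{n,k}(a)\big(u(n+k)-u(n)\big),\\
  \Lc^au(n)&:=\Bc^au(n)-d_n(a)\big(u(n)-u(n-1)\big).
\end{align*}

\begin{hypothesis}\label{hyp:rates}
  The set $A$ is a compact metric space, the maps $b_n$, $d_n$, $p_{n,k}$ are continuous, and there are constants
  $\bmax,M,\dmin,\epsilon>0$ such that
  \begin{equation*}
    b_n(a)\leq\bmax n,\qquad \sum_{k\geq1}kp_{n,k}(a)\leq M,\qquad d_n(a)\geq\dmin\, n^{1+\epsilon},\qquad\forall\,n\in\N,\ a\in A.
  \end{equation*}
\end{hypothesis}

By Scheff\'e's lemma, $a\mapsto p_{n,\cdot}(a)$ is continuous in $\ell^1$, so that $a\mapsto\Lc^au(n)$ is continuous for bounded $u$.
We denote by $q:=\max_A(b_1+d_1)$ the largest jump rate from the state $1$.

Let $Q_1,Q_2$ be independent Poisson random measures on $\R_+^2$ with Lebesgue intensity. The set $\Ac$ of admissible controls consists
of all $A$-valued processes that are predictable for the filtration of $(Q_1,Q_2)$. Given $\alpha\in\Ac$, the process $X^\alpha$ is
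built jump by jump. If $X^\alpha_{s-}=n$, an atom $(s,z)$ of $Q_2$ causes a death when $z<d_n(\alpha_s)$, and an atom $(s,z)$ of $Q_1$
causes $k$ births when $z$ lies in the $k$-th of the consecutive intervals of lengths $b_n(\alpha_s)p_{n,k}(\alpha_s)$ starting from
$0$. We write $\P_x,\E_x$ when $X^\alpha_0=x$, we drop the superscript $\alpha$ when no confusion can arise, and we let
$\tau:=\inf\{t:X_t=0\}$. The jump rates are bounded up to $T_N:=\inf\{t:X_t\geq N\}$, and Gronwall's lemma gives
$N\,\P_x(T_N\leq t)\leq\E_x[X_{t\wedge T_N}]\leq xe^{\bmax Mt}$. Hence there is no explosion.

We use the dynamics through the following form of Dynkin's formula.

\begin{lemma}\label{lem:dynkin}
  Let $\alpha\in\Ac$, $\beta\in\R$, and let $u:\ZZ_+\to\R$ and $g:\ZZ_+\times A\to\R$ be bounded and measurable. Suppose that, almost
  surely, $D_s:=\Lc^{\alpha_s}u(X_s)+\beta u(X_s)+g(X_s,\alpha_s)$ is non-negative (resp.\ non-positive) for almost every $s<\tau$. Then
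  \begin{equation*}
    Y_t:=e^{\beta(t\wedge\tau)}u(X_t)+\int_0^{t\wedge\tau}e^{\beta s}g(X_s,\alpha_s)\,ds
  \end{equation*}
  is a submartingale (resp.\ a supermartingale). If $u(0)=0$ and $g(0,\cdot)=0$, one can replace $t\wedge\tau$ by $t$.
\end{lemma}

\begin{proof}
  By the compensation formula, $Y_{t\wedge T_N}-\int_0^{t\wedge\tau\wedge T_N}e^{\beta s}D_s\,ds$ is a martingale. Since $Y$ is bounded
  on bounded time intervals, we may let $N\to\infty$ in the resulting inequality for $Y_{\cdot\wedge T_N}$.
\end{proof}

\subsection{Markov controls and quasi-stationary distributions}

A Markov control is a map $\alpha:\ZZ_+\to A$, identified with the admissible control $s\mapsto\alpha(X_{s-})$. The set $\Ac_M$ of
Markov controls is sequentially compact for pointwise convergence. For $\alpha\in\Ac_M$, the process $X^\alpha$ is a Markov chain with
generator $\Lc^\alpha u(n):=\Lc^{\alpha(n)}u(n)$.

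\begin{hypothesis}\label{hyp:irred}
  For all $\alpha\in\Ac_M$ and $x,y\in\N$, we have $\P_x(X^\alpha_1=y)>0$.
\end{hypothesis}

A probability measure $\pi$ on $\N$ is a QSD if $\P_\pi(X_t\in\cdot\mid t<\tau)=\pi$ for all $t\geq0$. Its absorption rate $\lambda$ is
given by $\P_\pi(t<\tau)=e^{-\lambda t}$. The next statement, proved in Section~\ref{sec:QSD}, defines the objects that appear in the
main results.

\begin{proposition}\label{prop:QSD}
  Under Hypotheses~\ref{hyp:rates} and~\ref{hyp:irred}, for each $\alpha\in\Ac_M$ the chain $X^\alpha$ has a unique QSD $\pi^\alpha$.
  It charges every point of $\N$ and has an absorption rate $\lambda^\alpha>0$. Moreover, there is a bounded function
  $\eta^\alpha:\N\to(0,\infty)$ such that, for every bounded $g$ with $g(0)=0$,
  \begin{equation}\label{eq:yaglom}
    \lim_{t\to\infty}e^{\lambda^\alpha t}\,\E_x[g(X^\alpha_t)]=\eta^\alpha(x)\,\pi^\alpha(g),\quad\text{uniformly in }x\in\N.
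  \end{equation}
\end{proposition}

In particular, $\eta^\alpha(x)=\lim_te^{\lambda^\alpha t}\P_x(t<\tau)$, which is the definition used in~\cite{CC}.

\section{Main results}
\label{sec:main}

\subsection{Optimality criterion}

\begin{hypothesis}\label{hyp:cost}
  The function $f:\ZZ_+\times A\to\R_+$ is bounded, continuous in $a$, and $f(0,\cdot)=0$.
\end{hypothesis}

For $\beta\in\R$ and $\alpha\in\Ac$, the criterion $J_\beta(x,\alpha)\in[0,\infty]$ is the one defined in the introduction. We set
\begin{gather*}
  v_\beta(x):=\inf_{\alpha\in\Ac}J_\beta(x,\alpha),\qquad w_\beta(x):=\sup_{\alpha\in\Ac}J_\beta(x,\alpha),\\
  \lambda^*:=\sup_{\alpha\in\Ac_M}\lambda^\alpha,\qquad\lambda_*:=\inf_{\alpha\in\Ac_M}\lambda^\alpha .
\end{gather*}
Hypotheses~\ref{hyp:rates}--\ref{hyp:cost} are in force throughout the rest of the article. They follow from Hypotheses 1--4
of~\cite{CC}, where the bound in our Hypothesis~\ref{hyp:irred} is also required to be uniform in $\alpha$. The two theorems below are
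Theorems 5 and 7 of~\cite{CC}, with the additional information that the convergence is uniform in $x$.

\subsection{Extinction-oriented problems}

As in~\cite{CC}, the minimization problem needs one more assumption, without which $v_\beta\equiv0$.

\begin{hypothesis}\label{hyp:pos}
  There is $x_0\in\N$ such that $f(x_0,a)>0$ for every $a\in A$.
\end{hypothesis}

\begin{theorem}\label{thm:inf}
  Assume Hypotheses~\ref{hyp:rates}--\ref{hyp:pos}. For each $\beta<\lambda^*$, some $\alpha_\beta\in\Ac_M$ satisfies
  $v_\beta=J_\beta(\cdot,\alpha_\beta)$. Moreover, uniformly in $x\in\N$,
  \begin{equation*}
    \lim_{\beta\uparrow\lambda^*}(\lambda^*-\beta)\,v_\beta(x)
    =\inf_{\substack{\alpha\in\Ac_M\\ \lambda^\alpha=\lambda^*}}\pi^\alpha(f^\alpha)\,\eta^\alpha(x),
  \end{equation*}
  and there is $\alpha^*\in\Ac_M$ with $\lambda^{\alpha^*}=\lambda^*$ which attains the infimum for all $x\in\N$.
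\end{theorem}

\subsection{Survival-oriented problems}

\begin{theorem}\label{thm:sup}
  Assume Hypotheses~\ref{hyp:rates}--\ref{hyp:cost}. For each $\beta<\lambda_*$, some $\alpha_\beta\in\Ac_M$ satisfies
  $w_\beta=J_\beta(\cdot,\alpha_\beta)$. Moreover, uniformly in $x\in\N$,
  \begin{equation*}
    \lim_{\beta\uparrow\lambda_*}(\lambda_*-\beta)\,w_\beta(x)
    =\sup_{\substack{\alpha\in\Ac_M\\ \lambda^\alpha=\lambda_*}}\pi^\alpha(f^\alpha)\,\eta^\alpha(x),
  \end{equation*}
  and there is $\alpha_*\in\Ac_M$ with $\lambda^{\alpha_*}=\lambda_*$ which attains the supremum for all $x\in\N$.
\end{theorem}

The proof also gives the following bounds, which imply Corollaries 6 and 8 of~\cite{CC}.

\begin{corollary}\label{cor:rates}
  There are $c,C>0$ such that $c\,e^{-\lambda^*t}\leq\P_x(t<\tau)\leq Ce^{-\lambda_*t}$ for all $x\in\N$, all $t\geq0$ and all
  admissible controls.
\end{corollary}

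\section{Optimal control problems}
\label{sec:control}

We treat the two problems together. Let $\sigma=1$ and $\opt=\min$ for minimization, and let $\sigma=-1$ and $\opt=\max$ for
maximization.

\subsection{Solving the HJB equation from infinity}
\label{sec:shooting}

Fix non-empty compact sets $A_n\subset A$. Only two choices will be needed: $A_n=A$, and $A_n=\{\alpha(n)\}$ for a given
$\alpha\in\Ac_M$. For $\beta\in\R$ and $\theta\in[0,1]$, consider the equation
\begin{equation}\label{eq:HJB}
  \opt_{a\in A_n}\big\{\Lc^au(n)+\beta u(n)+\theta f(n,a)\big\}=0,\quad\forall\,n\in\N,
\end{equation}
for a bounded function $u$ on $\ZZ_+$. No condition is imposed on $u(0)$. A \emph{selector} of a solution is a Markov control $\alpha$
such that $\alpha(n)$ attains the extremum in~\eqref{eq:HJB} for each $n\in\N$. Selectors exist by compactness and continuity.

\begin{proposition}\label{prop:family}
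  There is a continuous map $(\beta,\theta)\mapsto U_{\beta,\theta}$ from $\R\times[0,1]$ to $\ell^\infty(\ZZ_+)$ such that
  $U_{\beta,\theta}$ solves~\eqref{eq:HJB}, $\lim_{n\to\infty}U_{\beta,\theta}(n)=1-\theta$, and $U_{0,0}\equiv1$.
\end{proposition}

\begin{proof}
  We look for a solution of the form
  \begin{equation*}
    u_y(n):=1-\theta-\sum_{k>n}\frac{y_k}{k^{1+\epsilon}},\qquad y\in\ell^\infty(\N).
  \end{equation*}
  We have $\Lc^au_y(n)=\Bc^au_y(n)-d_n(a)n^{-1-\epsilon}y_n$ and $d_n(a)>0$. Hence $u_y$ solves~\eqref{eq:HJB} if and only if
  $y=\Phi(y)$, where
  \begin{equation*}
    \Phi(y)_n:=\opt_{a\in A_n}\ \frac{n^{1+\epsilon}}{d_n(a)}\Big(\Bc^au_y(n)+\beta u_y(n)+\theta f(n,a)\Big).
  \end{equation*}
  The point is that $\Phi(y)_n$ depends only on the $y_k$ with $k>n$. If $|y_k-y'_k|\leq s$ for all $k>n$, then
  \begin{equation*}
    |u_y(n)-u_{y'}(n)|\leq\frac{s}{\epsilon\, n^{\epsilon}},\qquad
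    |\Bc^au_y(n)-\Bc^au_{y'}(n)|\leq\bmax n\,M\,\frac{s}{n^{1+\epsilon}} .
  \end{equation*}
  With $K:=(\bmax M+|\beta|/\epsilon)/\dmin$, this gives
  \begin{equation*}
    |\Phi(y)_n-\Phi(y')_n|\leq\frac{K}{n^{\epsilon}}\,\sup_{k>n}|y_k-y'_k| .
  \end{equation*}
  Since $\|\Phi(0)\|\leq(|\beta|+\|f\|)/\dmin$, the map $\Phi$ sends $\ell^\infty(\N)$ into itself. By induction on $j$,
  \begin{equation*}
    |\Phi^j(y)_n-\Phi^j(y')_n|\leq\frac{K^j\,\|y-y'\|}{\big(n(n+1)\cdots(n+j-1)\big)^{\epsilon}}
    \leq\frac{K^j}{(j!)^{\epsilon}}\,\|y-y'\| .
  \end{equation*}
  Taking $y=\Phi(0)$ and $y'=0$ and summing over $j$, we see that $\Phi^j(0)$ converges in $\ell^\infty(\N)$ to a fixed point $y$,
  locally uniformly in $(\beta,\theta)$. As $n^{1+\epsilon}/d_n(a)\leq1/\dmin$, the map $\Phi$ is jointly continuous in
  $(\beta,\theta,y)$, so this fixed point is continuous in $(\beta,\theta)$. We set $U_{\beta,\theta}:=u_y$. If $\beta=\theta=0$, then
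  $\Phi(0)=0$ and $U_{0,0}\equiv1$.
\end{proof}

A first consequence is a minorization at the state $1$.

\begin{lemma}\label{lem:doeblin}
  For each $\alpha\in\Ac_M$, there is $t_0>0$ such that $\inf_{x\in\N}\P_x(X^\alpha_{t_0}=1)>0$.
\end{lemma}

\begin{proof}
  Proposition~\ref{prop:family}, with $A_n=\{\alpha(n)\}$, the cost $\one_\N$ and $(\beta,\theta)=(0,1)$, provides a bounded $u$ such
  that $\Lc^\alpha u=-1$ on $\N$. Lemma~\ref{lem:dynkin} gives $\E_x[\tau]\leq2\|u\|$, so $\P_x(\tau\leq t_0)\geq1/2$ for
  $t_0:=4\|u\|$. The chain visits $1$ before $\tau$, and it then stays there for a time $t_0$ with probability at least $e^{-qt_0}$.
  Hence $\P_x(X_{t_0}=1)\geq e^{-qt_0}/2$.
\end{proof}

We now recover the boundary condition at $0$ from the zeros of the continuous function
\begin{equation*}
  m(\beta,\theta):=\inf_{n\in\ZZ_+}U_{\beta,\theta}(n).
\end{equation*}

\begin{lemma}\label{lem:zero}
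  If $m(\beta,\theta)=0$, then $U:=U_{\beta,\theta}$ satisfies $U(0)=0$, and either $U\equiv0$ or $\inf_\N U>0$.
\end{lemma}

\begin{proof}
  Let $\alpha$ be a selector of $U$. Then $U\geq0$ and $\Lc^\alpha U+\beta U\leq0$ on $\N$, so Lemma~\ref{lem:dynkin} yields
  \begin{equation*}
    U(x)\geq e^{\beta t}\,\P_x(X^\alpha_t=y)\,U(y),\quad\forall\,x,y\in\N,\ t\geq0 .
  \end{equation*}
  If $U(1)>0$, take $y=1$ and $t=t_0$. By Lemma~\ref{lem:doeblin} we get $\inf_\N U>0$, and $m(\beta,\theta)=0$ forces $U(0)=0$. If
  $U(1)=0$, take $x=1$ and $t=1$. By Hypothesis~\ref{hyp:irred} we get $U=0$ on $\N$, and then
  $d_1(\alpha(1))\,U(0)=\Lc^\alpha U(1)\leq0$, so that $U(0)=0$.
\end{proof}

\begin{proposition}\label{prop:zeros}
  There is $\lambda>0$ with the following properties.
  \begin{itemize}
  \item[\rm(i)] $m(\lambda,0)=0$. In particular, $h:=U_{\lambda,0}$ satisfies $h(0)=0$ and $\inf_\N h>0$.
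  \item[\rm(ii)] For each $\beta<\lambda$, there is $\theta_\beta\in(0,1]$ such that $m(\beta,\theta_\beta)=0$.
  \end{itemize}
\end{proposition}

\begin{proof}
  If $m(\beta,0)>0$, then~\eqref{eq:HJB} at $n=1$ gives $0\geq(\beta-q)U_{\beta,0}(1)$, so $\beta\leq q$. Since $m(0,0)=1$, the function
  $m(\cdot,0)$ has a zero. If $\beta<0$ were a zero, Lemmas~\ref{lem:zero} and~\ref{lem:dynkin} would give, under a selector,
  $U_{\beta,0}(x)=e^{\beta t}\E_x[U_{\beta,0}(X_t)]\to0$ as $t\to\infty$. This is impossible, as $U_{\beta,0}$ tends to $1$ at infinity.
  Thus there is a smallest zero $\lambda$, it is positive, and~(i) follows from Lemma~\ref{lem:zero}. For $\beta<\lambda$ we have
  $m(\beta,0)>0$, whereas $m(\beta,1)\leq0$ because $U_{\beta,1}$ tends to $0$ at infinity. The intermediate value theorem gives~(ii).
\end{proof}

\subsection{Minimization and maximization problems}
\label{sec:verif}

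Take $A_n=A$. For $\beta<\lambda$, let $\alpha_\beta$ be a selector of $U_{\beta,\theta_\beta}$ and set
\begin{equation*}
  V_\beta:=U_{\beta,\theta_\beta}/\theta_\beta .
\end{equation*}
This function is bounded and non-negative, vanishes at $0$, and solves~\eqref{eq:HJB} with $\theta=1$.

\begin{proposition}\label{prop:verif}
  Let $\beta<\lambda$. If $\sigma=1$ and Hypothesis~\ref{hyp:pos} holds, then $v_\beta=V_\beta=J_\beta(\cdot,\alpha_\beta)$. If
  $\sigma=-1$, then $w_\beta=V_\beta=J_\beta(\cdot,\alpha_\beta)$.
\end{proposition}

\begin{proof}
  Fix $x\in\N$ and $\alpha\in\Ac$, and write $F(s):=\E_x[f(X_s,\alpha_s)]$. By Lemma~\ref{lem:dynkin},
  \begin{equation}\label{eq:verif}
    \sigma\left(\int_0^Te^{\beta s}F(s)\,ds+e^{\beta T}\E_x[V_\beta(X_T)]-V_\beta(x)\right)\geq0,
  \end{equation}
  with equality for $\alpha=\alpha_\beta$.

  \smallskip\noindent\textsl{Maximization.} We have $V_\beta\leq Ch$ for some constant $C$, and $e^{\lambda t}h(X_t)$ is a
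  supermartingale by Lemma~\ref{lem:dynkin}. Hence $e^{\beta T}\E_x[V_\beta(X_T)]\leq Ce^{(\beta-\lambda)T}h(x)\to0$. Letting
  $T\to\infty$ in~\eqref{eq:verif} gives $J_\beta(x,\alpha)\leq V_\beta(x)$, with equality for $\alpha_\beta$.

  \smallskip\noindent\textsl{Minimization.} Since $V_\beta\geq0$, the equality case of~\eqref{eq:verif} gives
  $J_\beta(x,\alpha_\beta)\leq V_\beta(x)$. It remains to prove that $V_\beta(x)\leq J_\beta(x,\alpha)$ whenever
  $J_\beta(x,\alpha)<\infty$. By~\eqref{eq:verif}, it is enough to show that $e^{\beta T}\E_x[V_\beta(X_T)]\to0$. This is clear if
  $\beta<0$. If $\beta\geq0$, we compare $V_\beta$ with $V_{-1}$. By Hypothesis~\ref{hyp:pos}, the zero function does not
  solve~\eqref{eq:HJB} with $\theta=1$. So Lemma~\ref{lem:zero} gives $\inf_\N V_{-1}>0$, and $V_\beta\leq CV_{-1}$ for some $C$.
  Applying Lemma~\ref{lem:dynkin} to $V_{-1}$ between the times $T$ and $T'$, and letting $T'\to\infty$, we obtain
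  $e^{-T}\E_x[V_{-1}(X_T)]\leq\int_T^\infty e^{-s}F(s)\,ds$. Therefore
  \begin{equation*}
    e^{\beta T}\E_x[V_\beta(X_T)]\leq Ce^{(\beta+1)T}\int_T^\infty e^{-s}F(s)\,ds\leq C\int_T^\infty e^{\beta s}F(s)\,ds,
  \end{equation*}
  which tends to $0$ since $J_\beta(x,\alpha)<\infty$.
\end{proof}

\section{Quasi-stationary distributions}
\label{sec:QSD}

\begin{proof}[Proof of Proposition~\ref{prop:QSD}]
  Let $\lambda^\alpha$ and $h^\alpha$ be given by Proposition~\ref{prop:zeros}~(i) for $A_n=\{\alpha(n)\}$ (the cost plays no role
  there). By Lemma~\ref{lem:dynkin}, $\E_x[h^\alpha(X_t)]=e^{-\lambda^\alpha t}h^\alpha(x)$, so that
  \begin{equation*}
    \widetilde P_t(x,y):=e^{\lambda^\alpha t}\,\P_x(X_t=y)\,\frac{h^\alpha(y)}{h^\alpha(x)}
  \end{equation*}
  is a Markov semigroup on $\N$. As $h^\alpha$ is bounded above and away from $0$ on $\N$, Lemma~\ref{lem:doeblin} gives
  $\inf_x\widetilde P_{t_0}(x,1)>0$. We now use Doeblin's argument. The kernel $\widetilde P_{t_0}$ is a strict contraction of the set
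  of probability measures on $\N$ for the total variation distance. Its unique fixed point $\mu$ is invariant under every
  $\widetilde P_t$, because these kernels commute, and $\widetilde P_t(x,\cdot)\to\mu$ in total variation, uniformly in $x$. Define
  \begin{equation*}
    \pi^\alpha(g):=\frac{\mu(g/h^\alpha)}{\mu(1/h^\alpha)},\qquad\eta^\alpha:=\mu(1/h^\alpha)\,h^\alpha .
  \end{equation*}
  Then~\eqref{eq:yaglom} follows from $e^{\lambda^\alpha t}\E_x[g(X_t)]=h^\alpha(x)\,\widetilde P_t(g/h^\alpha)(x)$. The invariance of
  $\mu$ reads $\P_{\pi^\alpha}(X_t=y)=e^{-\lambda^\alpha t}\pi^\alpha(y)$ for $y\in\N$. So $\pi^\alpha$ is a QSD with rate
  $\lambda^\alpha$, and it charges every point by Hypothesis~\ref{hyp:irred}. Finally, by~\eqref{eq:yaglom}, any QSD $\nu$ satisfies
  $\nu(g)=\E_\nu[g(X_t)]/\P_\nu(t<\tau)\to\pi^\alpha(g)$, whence $\nu=\pi^\alpha$.
\end{proof}

The next lemma allows us to integrate an inequality against $\pi^\alpha$, even when $\Lc^\alpha u$ is unbounded.

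\begin{lemma}\label{lem:sign}
  Let $\alpha\in\Ac_M$, $\beta\in\R$, $\sigma\in\{-1,1\}$, and let $u,g$ be bounded functions on $\ZZ_+$ that vanish at $0$. Suppose
  that $r:=\sigma(\Lc^\alpha u+\beta u+g)\geq0$ on $\N$. Then
  \begin{equation*}
    \sigma\big(\pi^\alpha(g)-(\lambda^\alpha-\beta)\,\pi^\alpha(u)\big)\geq0,
  \end{equation*}
  with equality if and only if $r\equiv0$.
\end{lemma}

\begin{proof}
  Changing the signs of $u$ and $g$ if necessary, we may assume that $\sigma=1$. Apply Lemma~\ref{lem:dynkin} with the bounded function
  $\tilde g:=g-(r\wedge1)\one_\N$, and integrate against $\pi^\alpha$. This shows that
  \begin{equation*}
    t\longmapsto e^{(\beta-\lambda^\alpha)t}\,\pi^\alpha(u)+\pi^\alpha(\tilde g)\int_0^te^{(\beta-\lambda^\alpha)s}\,ds
  \end{equation*}
  is non-decreasing, and constant if $r\equiv0$. Differentiating at $0$, we get
  $\pi^\alpha(g)-(\lambda^\alpha-\beta)\pi^\alpha(u)\geq\pi^\alpha(r\wedge1)$, with equality if $r\equiv0$. The right-hand side is
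  positive unless $r\equiv0$.
\end{proof}

\begin{lemma}\label{lem:cont}
  If $\alpha^k\to\alpha$ pointwise in $\Ac_M$ and $\lambda^{\alpha^k}\to\lambda^\alpha$, then $\pi^{\alpha^k}\to\pi^\alpha$ in total
  variation.
\end{lemma}

\begin{proof}
  For $n\in\N$, apply Lemma~\ref{lem:sign} with $\beta=0$, $u=\one_{[n,\infty)}$ and the finitely supported function
  $g=-\one_\N\Lc^\alpha u$. We obtain
  \begin{equation}\label{eq:recursion}
    d_n(\alpha(n))\,\pi^\alpha(n)=\lambda^\alpha+\sum_{j=1}^{n-1}\pi^\alpha(j)
    \Big(b_j(\alpha(j))\sum_{i\geq n-j}p_{j,i}(\alpha(j))-\lambda^\alpha\Big),
  \end{equation}
  and the same identity for each $\alpha^k$. By induction on $n$, it follows that $\pi^{\alpha^k}(n)\to\pi^\alpha(n)$. Scheff\'e's lemma
  completes the proof.
\end{proof}

\section{Proof of the main results}
\label{sec:proof}

From now on $A_n=A$, and $\lambda$, $h$, $\theta_\beta$, $\alpha_\beta$, $V_\beta$ are those of Section~\ref{sec:control}. Whenever
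$m(\beta,\theta)=0$, Lemmas~\ref{lem:zero} and~\ref{lem:sign} give
\begin{equation}\label{eq:key}
  \sigma\Big(\theta\,\pi^\alpha(f^\alpha)-(\lambda^\alpha-\beta)\,\pi^\alpha(U_{\beta,\theta})\Big)\geq0,\quad\forall\,\alpha\in\Ac_M,
\end{equation}
with equality if and only if $\alpha$ is a selector of $U_{\beta,\theta}$.

\subsection{The critical discount and proof of Corollary~\ref{cor:rates}}

For $(\beta,\theta)=(\lambda,0)$, inequality~\eqref{eq:key} becomes
\begin{equation}\label{eq:rate}
  \sigma(\lambda-\lambda^\alpha)\geq0,\quad\forall\,\alpha\in\Ac_M,
\end{equation}
with equality exactly when $\alpha$ is a selector of $h$. Hence $\lambda=\lambda^*$ if $\sigma=1$, and $\lambda=\lambda_*$ if
$\sigma=-1$. In view of Proposition~\ref{prop:verif}, this proves the first assertion of Theorems~\ref{thm:inf} and~\ref{thm:sup}.
Corollary~\ref{cor:rates} follows as well: $h$ is bounded above and away from $0$ on $\N$, and under any admissible control
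$e^{\lambda t}h(X_t)$ is a submartingale if $\sigma=1$ and a supermartingale if $\sigma=-1$.

We have also shown that $\Sc:=\{\alpha\in\Ac_M:\lambda^\alpha=\lambda\}$ is the set of selectors of $h$, so it is not empty. For
$\alpha\in\Sc$, we have $h(x)=e^{\lambda t}\E_x[h(X_t)]$, and~\eqref{eq:yaglom} yields $h=\pi^\alpha(h)\,\eta^\alpha$ on $\N$. Therefore
\begin{equation}\label{eq:rho}
  \pi^\alpha(f^\alpha)\,\eta^\alpha(x)=\rho(\alpha)\,h(x),\quad\forall\,\alpha\in\Sc,\ x\in\N,
  \qquad\text{where }\rho(\alpha):=\frac{\pi^\alpha(f^\alpha)}{\pi^\alpha(h)} .
\end{equation}
This explains why the optimal control in the limit does not depend on $x$.

\subsection{Proof of Theorems~\ref{thm:inf} and~\ref{thm:sup}}

Let $\bar\rho:=\inf_\Sc\rho$ if $\sigma=1$, and $\bar\rho:=\sup_\Sc\rho$ if $\sigma=-1$. By~\eqref{eq:rho} and
Proposition~\ref{prop:verif}, it remains to prove that $\bar\rho$ is attained and that $(\lambda-\beta)V_\beta\to\bar\rho\,h$ uniformly
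as $\beta\uparrow\lambda$. For the latter, it suffices to find, within any sequence $\beta_k\uparrow\lambda$, a subsequence along which
this convergence holds.

Write $\theta_k:=\theta_{\beta_k}$, $\alpha^k:=\alpha_{\beta_k}$ and $U_k:=U_{\beta_k,\theta_k}$. After an extraction,
$\theta_k\to\theta\in[0,1]$ and $\alpha^k\to\bar\alpha$ pointwise. By Proposition~\ref{prop:family}, $U_k\to U_{\lambda,\theta}$
uniformly, so $m(\lambda,\theta)=0$. Passing to the limit in $\Lc^{\alpha^k}U_k+\beta_kU_k+\theta_kf^{\alpha^k}=0$ at each point shows
that $\bar\alpha$ is a selector of $U_{\lambda,\theta}$.

\medskip\noindent\textsl{Case $\theta=0$.} Here $U_k\to h$ and $\bar\alpha\in\Sc$. Since $\inf_\N h>0$, the equality case
of~\eqref{eq:key} gives, for large $k$,
\begin{equation*}
  \frac{\lambda^{\alpha^k}-\beta_k}{\theta_k}=\frac{\pi^{\alpha^k}(f^{\alpha^k})}{\pi^{\alpha^k}(U_k)}=:\rho_k,
\end{equation*}
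and $(\rho_k)$ is bounded. Hence $\lambda^{\alpha^k}\to\lambda=\lambda^{\bar\alpha}$, and Lemma~\ref{lem:cont} implies that
$\rho_k\to\rho(\bar\alpha)$. For any $\alpha\in\Sc$, using~\eqref{eq:rate} on the left and~\eqref{eq:key} on the right, we get
\begin{equation*}
  \sigma\rho_k\ \leq\ \sigma\,\frac{\lambda-\beta_k}{\theta_k}\ \leq\ \sigma\,\frac{\pi^\alpha(f^\alpha)}{\pi^\alpha(U_k)} .
\end{equation*}
The two outer terms tend to $\sigma\rho(\bar\alpha)$ and $\sigma\rho(\alpha)$. Since $\alpha\in\Sc$ is arbitrary,
$\rho(\bar\alpha)=\bar\rho$. The choice $\alpha=\bar\alpha$ then shows that $(\lambda-\beta_k)/\theta_k\to\bar\rho$. Consequently,
\begin{equation*}
  (\lambda-\beta_k)V_{\beta_k}=\frac{\lambda-\beta_k}{\theta_k}\,U_k\longrightarrow\bar\rho\,h\quad\text{uniformly.}
\end{equation*}

\medskip\noindent\textsl{Case $\theta>0$.} If $\sigma=1$, the equality case of~\eqref{eq:key} at $(\lambda,\theta)$ and~\eqref{eq:rate}
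give
\begin{equation*}
  \theta\,\pi^{\bar\alpha}(f^{\bar\alpha})=(\lambda^{\bar\alpha}-\lambda)\,\pi^{\bar\alpha}(U_{\lambda,\theta})\leq0 .
\end{equation*}
This contradicts Hypothesis~\ref{hyp:pos}, because $\pi^{\bar\alpha}(x_0)>0$. So $\sigma=-1$, and~\eqref{eq:key} at $(\lambda,\theta)$
gives $\pi^\alpha(f^\alpha)=0$ for every $\alpha\in\Sc$. Thus $\bar\rho=0$, and it is attained by any element of $\Sc$. On the other
hand, $V_{\beta_k}=U_k/\theta_k$ is uniformly bounded, so that $(\lambda-\beta_k)V_{\beta_k}\to0=\bar\rho\,h$ uniformly. This proves
both theorems. \qed

\end{document}
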